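\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{Finite-Dimensional Estimation Algebras of Arbitrary Order:\\
Counterexamples to L\'evine's Conjecture\\
for Degenerate and for State-Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}

\newenvironment{PROOF}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{COROLLARY}[LEMMA]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
L\'evine's conjecture asserts that the differential operators in a finite-dimensional estimation algebra of nonlinear filtering have order at most two. It has mostly been studied for signals whose noise matrix is constant and invertible. We show that it becomes false when either of these two assumptions is dropped. For every $k\ge1$ we construct a non-explosive hypoelliptic signal on $\R^{2k+2}$ with constant noise matrix and one linear sensor whose estimation algebra is finite-dimensional and contains an operator of order $2k+1$. For $k=1$ only one coordinate is free of noise. We obtain the same orders for elliptic signals with state-dependent noise. In that class the least state dimension of a counterexample is two, and every finite-dimensional nilpotent Lie algebra embeds in a finite-dimensional estimation algebra. A family of examples of Tricomi type is classified up to isomorphism; its number of moduli grows cubically with the state dimension. The case of a constant invertible noise matrix on $\R^n$ is not decided here.
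\end{abstract}

\section{Introduction}
\label{IntroSec}

The estimation algebra of Brockett, Clark and Mitter \cite{BC80,Mit79} is the basic algebraic invariant of a nonlinear filtering problem. Consider a signal $X$ in a connected open set $M\subseteq\R^n$ and an observation $Y$ in $\R^m$,
\begin{equation}\label{System}
 dX=f(X)\,dt+g(X)\,dw,\qquad dY=h(X)\,dt+d\tilde w ,
\end{equation}
where $w$ and $\tilde w$ are independent standard Brownian motions. Let
\[
 \A=\tfrac12\sum a^{ij}\partial_i\partial_j+\sum f^i\partial_i,\qquad a=gg^T,
\]
be the generator of $X$. The unnormalized conditional density of $X$ solves the Zakai equation, whose Stratonovich coefficients are the operator $\A^*-\frac12|h|^2$ and the multiplications by the sensors $h_1,\dots,h_m$. The \emph{estimation algebra} is the real Lie algebra of differential operators that they generate.

Brockett proposed at the International Congress of 1983 to classify the finite-dimensional estimation algebras \cite{Bro84}. A conjecture which carries the name of L\'evine \cite{Lev91} predicts one feature of the answer: \emph{every operator in a finite-dimensional estimation algebra has order at most two.}

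Both questions make sense for every system (\ref{System}), but most of the literature assumes $M=\R^n$ and $a=1$. Under this assumption Ocone showed that the functions in a finite-dimensional estimation algebra are polynomials of degree at most two \cite{Oco81}. The classification is known for algebras of maximal rank \cite{Yau03,YH05} and in state dimension two \cite{WY06}, and it confirms the conjecture there. For lower rank see \cite{SY17} and the recent paper \cite{NMR26}. State-dependent noise was treated by Riemannian methods in \cite{CdL97}, and a non-existence theorem on closed manifolds is proved in \cite{KSY24}. To our knowledge no finite-dimensional estimation algebra containing an operator of order three has been found, for any kind of noise.

The purpose of this paper is to construct such algebras. The mechanism can be seen in a small computation. If a scalar Brownian motion $x$ is observed through $h=x$, one obtains the oscillator algebra spanned by $\frac12(\partial_x^2-x^2)$, $x$, $\partial_x$ and $1$. We couple two further variables to the eigenvector $\partial_x+x$ of the oscillator:
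\begin{equation}\label{LOne}
 L_1=\tfrac12(\partial_x^2-x^2+\partial_y^2+\partial_z^2)+y(\partial_x+x)\partial_z .
\end{equation}
Put
\[
 e_1=\partial_x+y\partial_z,\qquad e_2=(y-\partial_y)\partial_z,\qquad
 e_3=\partial_y\partial_z+(\partial_x+x)\partial_z^2 .
\]
Then
\[
 [L_1,x]=e_1,\qquad [L_1,e_1]=x-e_2,\qquad [L_1,e_2]=e_3,\qquad [L_1,e_3]=0 .
\]
The commutators among $x,e_1,e_2,e_3$ span the operators $1$ and $\partial_z^2$. Hence $L_1$ and $x$ generate a Lie algebra of dimension seven which contains the third order operator $e_3$.

This is not yet an estimation algebra, since the principal symbol of $L_1$ is positive definite only for $|y|<1$. The obvious repair is to add $\frac12y^2\partial_z^2$, and it destroys the example. Indeed, $e_2$ still belongs to the new Lie algebra, and two commutators with the new operator multiply it by $-\partial_z^2$ modulo $\R[\partial_z](\partial_x+x)$. The dimension is then infinite.

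We therefore keep the operator and condition the signal to remain in the region $|y|<1$. Conditioning conjugates the generator by a positive function, so it does not change the Lie algebra. The invariance of estimation algebras under such conjugations is classical \cite{Mit79} and underlies the filters of Bene\v s \cite{Ben81}. The conditioning itself is Doob's transform \cite{Pin95}.

This leads to state-dependent noise. To remove the dependence we replace $y$ by the time integral of a Brownian motion. The noise vector fields then commute and can be straightened by a change of coordinates. The boundary $|y|=1$ now lies in a direction without noise, so it can be moved to infinity while the noise matrix stays constant.

We prove the following results.
\begin{itemize}
\item For every $k\ge1$ there is a non-explosive hypoelliptic signal on $\R^{2k+2}$, with smooth drift, \emph{constant} noise matrix and one linear sensor, whose estimation algebra is finite-dimensional and contains an operator of order $2k+1$ (Theorem \ref{AdditiveTheo}). The same orders occur for explicit elliptic signals of dimension $k+2$ with state-dependent noise (Theorem \ref{EllipticTheo}). The analytic preparation is in Section \ref{CondSec} and the Appendix, and the algebra is in Section \ref{TriSec}.

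\item For elliptic signals with state-dependent noise, Brockett's problem has no answer resembling the known lists. Every finite-dimensional nilpotent Lie algebra embeds in a nilpotent estimation algebra with linear sensors (Theorem \ref{EmbedTheo}). A family of Tricomi type is classified in Theorem \ref{TricomiTheo}. In state dimension $2l$ it has at least $l(l-1)^2/2$ moduli. Both results rest on a homogeneity argument, given in Section \ref{HomSec}.

\item In Section \ref{ExSec} we write out a counterexample on $\R^4$ with unit noise in three coordinates, and an elliptic counterexample in the plane. We also check that there is no elliptic counterexample in dimension one.
\end{itemize}

We stress what is not proved. The conjecture for $M=\R^n$ and $a=1$ is neither proved nor refuted here. Our drifts are smooth, but no growth bound is claimed for them. We also make no claim that these systems admit finite-dimensional filters; the results concern their estimation algebras.

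\medskip
\noindent{\bf Convention:} All coefficients are real and smooth. A signal is called \emph{conservative} if, from every initial point, it stays in $M$ for all time almost surely. For $M=\R^n$ this means that it does not explode. It is called \emph{elliptic} if $a$ is positive definite at every point. An isomorphism between Lie algebras of differential operators is always understood to preserve orders when we call it \emph{filtered}.

\section{Estimation algebras and conditioned diffusions}
\label{CondSec}

This section collects the analytic tools. They are standard, and we state them in the form needed later.

The map $P\mapsto-P^*$ is a filtered isomorphism of the estimation algebra onto
\begin{equation}\label{DualAlg}
 \Lie\big(\A-\tfrac12|h|^2,\ h_1,\dots,h_m\big),
\end{equation}
where $\Lie(\dots)$ denotes the generated Lie algebra. From now on we work with (\ref{DualAlg}). Since $\A$ acts on functions, this algebra and the orders of its elements are unaffected by diffeomorphisms of the state space.

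\begin{LEMMA}\label{GaugeLem}
Let $L$ be a differential operator on $M$ and $\mathfrak g=\Lie(L,h_1,\dots,h_m)$. Suppose that $1\in[\mathfrak g,\mathfrak g]$ and that
\[
 \A-\tfrac12|h|^2=\psi^{-1}(L+\lambda)\psi
\]
for a positive function $\psi$ and a constant $\lambda$. Then the estimation algebra is filtered isomorphic to $\mathfrak g$.
\end{LEMMA}
\begin{PROOF}
Conjugation by $\psi$ fixes the $h_j$ and preserves orders. Iterated commutators of the generators do not change when $L$ is replaced by $L+\lambda$. So $1$ lies in both generated Lie algebras, and they coincide.
\end{PROOF}

Let $\K=\frac12\sum a^{ij}\partial_i\partial_j+\sum f^i\partial_i$ generate a diffusion $\xi_t$ on an open set $D$, up to its exit time $\tau$. Let $V$ be a bounded function, and let $\psi>0$ satisfy $(\K+V+\lambda)\psi=0$. Then
\begin{equation}\label{Doob}
 \psi^{-1}(\K+V+\lambda)\psi=\K+\sum a^{ij}(\partial_i\log\psi)\,\partial_j
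\end{equation}
generates a diffusion with the same noise matrix.

\begin{LEMMA}\label{DoobLem}
Put $Z_t=\exp\big(\lambda t+\int_0^tV(\xi_s)\,ds\big)\psi(\xi_t)/\psi(\xi_0)$. If $\mathbb E[Z_t;\tau>t]=1$ for all $t$ and all initial points, then the diffusion generated by (\ref{Doob}) is conservative in $D$.
\end{LEMMA}
\begin{PROOF}
Exhaust $D$ by an increasing sequence of relatively compact open sets $D_j$, with exit times $\tau_j$. By Girsanov's theorem, the new diffusion stays in $D_j$ during $[0,t]$ with probability $\mathbb E[Z_t;\tau_j>t]$. These numbers increase to $\mathbb E[Z_t;\tau>t]=1$.
\end{PROOF}

It follows that any elliptic operator can be used locally.

\begin{PROPOSITION}\label{BallProp}
Let $L$ be a second order operator with positive definite principal symbol, and let $h_1,\dots,h_m$ be functions, all defined near the closure of an open ball $B$. Let $\mathfrak g$ be the Lie algebra which they generate on $B$, and assume $1\in[\mathfrak g,\mathfrak g]$. Then there is a conservative elliptic signal on $B$ whose estimation algebra for the sensors $h_j$ is filtered isomorphic to $\mathfrak g$.
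\end{PROPOSITION}
\begin{PROOF}
Write $L+\frac12|h|^2=\K+V$ with $\K1=0$. The Dirichlet problem for $\K+V$ has a principal eigenvalue \cite[Chap.~3]{Pin95}. That is, there are $\lambda\in\R$ and $\psi\in C^\infty(\overline B)$ with $\psi>0$ in $B$, $\psi=0$ on $\partial B$ and $(\K+V+\lambda)\psi=0$.

By It\^o's formula $Z_{t\wedge\tau}$ is a martingale, being bounded on bounded time intervals. It vanishes on $\{\tau\le t\}$. So Lemma \ref{DoobLem} applies. Let $\A$ be the operator (\ref{Doob}), with $g=a^{1/2}$. Then $\A-\frac12|h|^2=\psi^{-1}(L+\lambda)\psi$, and Lemma \ref{GaugeLem} completes the proof.
\end{PROOF}

A ball is diffeomorphic to $\R^n$, so these signals can also be regarded as non-explosive elliptic signals on $\R^n$.

The next two sections use two special conditioned processes. We refer to them as the elliptic case (E) and the kinetic case (K).
\begin{itemize}
\item[(E)] Here $D=(-1,1)$ with coordinate $y$, and we set $v=y$ and $T=\frac12\partial_v^2$.
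\item[(K)] Here $D=(-1,1)\times\R$ with coordinates $(y,v)$, and $T=\frac12\partial_v^2+v\partial_y$.
\end{itemize}

\begin{PROPOSITION}\label{BlockProp}
In both cases there are a smooth function $\psi>0$ on $D$ and a constant $\lambda$ with $T\psi=-\lambda\psi$ such that the following holds. With $\varphi=\partial_v\log\psi$, the diffusion generated by $T+\varphi\,\partial_v$ is conservative in $D$.
\end{PROPOSITION}
\begin{PROOF}
In case (E) take $\psi=\cos(\pi y/2)$ and $\lambda=\pi^2/8$, and argue as in the previous proof. The result is the taboo process of \cite{Kni69}. In case (K) combine Lemma \ref{StripLem} of the Appendix with Lemma \ref{DoobLem}.
\end{PROOF}

\section{A triangular family of differential operators}
\label{TriSec}

We now extend the computation of the Introduction to arbitrary order, for both cases at once.

Fix $k\ge1$ and $\varepsilon>0$. The variables are $x$, $z$ and $k$ copies $(y_j,v_j)$ of the variables of $D$; in case (E) this means $v_j=y_j$. Let $T_j$ be the operator $T$ in the $j$th copy. We abbreviate
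\[
 r=\partial_z,\qquad b=\partial_x+x,\qquad c=\partial_x-x,\qquad p_j=\partial_{v_j},
\]
and in case (K) also $q_j=\partial_{y_j}$. We set $p_0=b$ and $y_{k+1}=0$. Define
\begin{equation}\label{LDef}
 L=\tfrac12(\partial_x^2-x^2)+\tfrac12r^2+\sum_{j=1}^k\big(T_j+\varepsilon\,r\,y_j\,p_{j-1}\big).
\end{equation}

\begin{LEMMA}\label{TableLem}
The derivation $\delta=\ad\,L$ satisfies $\delta r=0$ and
\[
 \delta c=-c-2\varepsilon r y_1,\qquad \delta b=b .
\]
For $1\le j\le k$ one has in case (E)
\[
 \delta y_j=p_j+\varepsilon r y_{j+1},\qquad \delta p_j=-\varepsilon r p_{j-1},
\]
and in case (K)
\[
 \delta y_j=v_j,\qquad \delta v_j=p_j+\varepsilon r y_{j+1},\qquad
 \delta p_j=-q_j,\qquad \delta q_j=-\varepsilon r p_{j-1}.
\]
\end{LEMMA}
\begin{PROOF}
The operator $\frac12(\partial_x^2-x^2)$ has commutator $b$ with $b$ and $-c$ with $c$. Moreover $[b,c]=-2$, and $z$ does not occur in $L$. The remaining formulas follow from the canonical commutation relations.
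\end{PROOF}

\begin{THEOREM}\label{AlgTheo}
In both cases $\mathfrak g=\Lie(L,x)$ is finite-dimensional and $1\in[\mathfrak g,\mathfrak g]$. The maximal order of an element of $\mathfrak g$ is exactly $2k+1$.
\end{THEOREM}
\begin{PROOF}
We have $[[L,x],x]=1$. List the following operators as $\xi_0,\dots,\xi_N$:
\begin{align*}
 \text{(E)}\qquad& c,\ y_1,\dots,y_k,\ p_k,\dots,p_1,\ b && (N=2k+1),\\
 \text{(K)}\qquad& c,\ y_1,v_1,\dots,y_k,v_k,\ p_k,q_k,\dots,p_1,q_1,\ b && (N=4k+1).
\end{align*}
Give them the heights
\[
 \hgt\,c=0,\qquad \hgt\,y_j=\hgt\,v_j=j,\qquad \hgt\,p_j=\hgt\,q_j=2k-j,\qquad \hgt\,b=2k .
\]
Let $\V$ be the span of the $r^i\xi_s$ with $0\le i\le\hgt\,\xi_s$, and let $\V'$ be the span of those with $i<\hgt\,\xi_s$. By Lemma \ref{TableLem}, $\delta$ never increases the difference $i-\hgt\,\xi_s$. Hence $\V$ and $\V'$ are $\delta$-stable.

Each commutator $[\xi_s,\xi_t]$ is a constant, and it vanishes unless the two heights add up to $2k$. Consequently
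\[
 \mathfrak h=\R L\oplus\V\oplus\mathrm{span}\{1,r,\dots,r^{2k}\}
\]
is a finite-dimensional Lie algebra. It contains $x=\frac12(b-c)$, so it contains $\mathfrak g$. Among the spanning operators of $\mathfrak h$, only $r^{2k}b$ has order $2k+1$; all the others have order at most $2k$.

It remains to show that $r^{2k}b$ occurs in an element of $\mathfrak g$. The operators $\eta_s=r^{\hgt\,\xi_s}\xi_s$ form a basis of $\V/\V'$. If $j<k$, the term $r^jp_j$ arising in Lemma \ref{TableLem} lies in $\V'$, because $j<2k-j$. If $j=k$, it is the next basis vector. Therefore
\[
 \delta\eta_s\equiv\alpha_s\eta_s+\beta_s\eta_{s+1}\pmod{\V'},\qquad 0\le s<N,
\]
where $\alpha_s\in\R$ and $\beta_s\in\{\pm1,\pm\varepsilon,-2\varepsilon\}$. Since $b\in\V'$, we have $x\equiv-\frac12\eta_0$. Thus the coefficient of $\eta_N=r^{2k}b$ in $\delta^Nx$ is $-\frac12\beta_0\cdots\beta_{N-1}\ne0$. So $\delta^Nx$ has order $2k+1$.
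\end{PROOF}

\section{Filtering systems with operators of arbitrary order}
\label{FilterSec}

In this section the Lie algebras of Theorem \ref{AlgTheo} are realized as estimation algebras.

Assume $0<\varepsilon\le1/\sqrt k$ and let $M=\R\times D^k\times\R$. The function
\[
 s(y)=\sqrt{1-\varepsilon^2|y|^2}
\]
is smooth and positive on $M$. Take $\psi$, $\lambda$ and $\varphi$ from Proposition \ref{BlockProp}, and let $\varphi_j$ be $\varphi$ in the $j$th copy of $D$. We consider the It\^o system
\begin{equation}\label{Signal}
\begin{aligned}
 dx&=dw_0,\\
 dv_j&=\varphi_j\,dt+dw_j\qquad(1\le j\le k),\\
 dz&=\varepsilon y_1(x\,dt+dx)+\varepsilon\sum_{j=1}^{k-1}y_{j+1}\,dv_j+s(y)\,dw_{k+1},
\end{aligned}
\end{equation}
where $y_j=v_j$ in case (E) and $dy_j=v_j\,dt$ in case (K). The only sensor is $h=x$.

\begin{PROPOSITION}\label{RealProp}
The signal (\ref{Signal}) is conservative in $M$. Its estimation algebra is filtered isomorphic to the Lie algebra $\Lie(L,x)$ of Theorem \ref{AlgTheo}.
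\end{PROPOSITION}
\begin{PROOF}
The $k$ components in $D$ are autonomous, and they are conservative by Proposition \ref{BlockProp}. The component $x$ is a Brownian motion. Finally $z$ is given by integrals of continuous adapted processes that do not involve $z$. Hence the signal is conservative.

The brackets involving $z$ are
\[
 d\langle z\rangle=dt,\qquad d\langle z,x\rangle=\varepsilon y_1\,dt,\qquad
 d\langle z,v_j\rangle=\varepsilon y_{j+1}\,dt .
\]
With $\K=L+\frac12x^2$, the generator of (\ref{Signal}) is therefore
\[
 \A=\K+\sum_{j=1}^k\varphi_j\,(p_j+\varepsilon y_{j+1}r).
\]
Let $\Psi$ be the product of the $k$ copies of $\psi$. It does not depend on $x$ or $z$, so $\K\Psi=\sum_jT_j\Psi=-k\lambda\Psi$. Formula (\ref{Doob}) gives $\A=\Psi^{-1}(\K+k\lambda)\Psi$. Hence
\[
 \A-\tfrac12x^2=\Psi^{-1}(L+k\lambda)\Psi ,
\]
and Lemma \ref{GaugeLem} applies.
\end{PROOF}

\begin{THEOREM}\label{EllipticTheo}
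For every $k\ge1$ there is a conservative signal on $\R\times(-1,1)^k\times\R$ with the following properties.
\begin{enumerate}
\item Its coefficients are real-analytic, and its diffusion matrix is bounded and uniformly positive definite.
\item For one linear sensor, its estimation algebra is finite-dimensional and contains an operator of order $2k+1$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
Take case (E) with $\varepsilon<1/\sqrt k$. Then $\varphi_j=-\frac\pi2\tan(\pi y_j/2)$. The eigenvalues of the diffusion matrix are $1$ and $1\pm\varepsilon|y|$. Now apply Proposition \ref{RealProp} and Theorem \ref{AlgTheo}.
\end{PROOF}

The kinetic case gives the main result.

\begin{THEOREM}\label{AdditiveTheo}
For every $k\ge1$ there is a filtering system
\[
 dX=f(X)\,dt+g\,dw,\qquad dY=X_1\,dt+d\tilde w
\]
on $\R^{2k+2}$ with the following properties.
\begin{enumerate}
\item The drift $f$ is smooth, and $g$ is a constant matrix such that $gg^T$ is a coordinate projection of rank $k+2$.
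\item The signal does not explode. The noise vector fields and their first commutators with $f$ span $\R^{2k+2}$ at every point.
\item The estimation algebra is finite-dimensional and contains an operator of order $2k+1$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
Take case (K) and introduce the coordinates
\begin{equation}\label{Straight}
 u_j=\operatorname{artanh}y_j,\qquad
 \zeta=\frac1{s(y)}\Big(z-\varepsilon y_1x-\varepsilon\sum_{j=1}^{k-1}y_{j+1}v_j\Big).
\end{equation}
The map $(x,y,v,z)\mapsto(x,u,v,\zeta)$ is a diffeomorphism of $M$ onto $\R^{2k+2}$.

The $y_j$ have finite variation, so no It\^o corrections occur, and
\begin{align*}
 d(s\zeta)&=\varepsilon\Big((y_1-v_1)x-\sum_{j=1}^{k-1}v_jv_{j+1}\Big)dt+s\,dw_{k+1},\\
 ds&=-\varepsilon^2\,\frac{y\cdot v}{s}\,dt .
\end{align*}
In the new coordinates the signal thus reads
\begin{equation}\label{Additive}
\begin{aligned}
 dx&=dw_0,\qquad du_j=v_j\cosh^2u_j\,dt,\qquad dv_j=\varphi_j\,dt+dw_j,\\
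 d\zeta&=\Big[\frac\varepsilon s\Big((y_1-v_1)x-\sum_{j=1}^{k-1}v_jv_{j+1}\Big)
          +\frac{\varepsilon^2\,y\cdot v}{s^2}\,\zeta\Big]dt+dw_{k+1},
\end{aligned}
\end{equation}
where $y_j=\tanh u_j$. This proves the first assertion.

The noise vector fields are $\partial_x$, $\partial_{v_j}$ and $\partial_\zeta$. Modulo their span, $[\partial_{v_j},f]=\cosh^2u_j\,\partial_{u_j}$. This is the spanning condition. Non-explosion and the third assertion are invariant under diffeomorphisms, so they follow from Proposition \ref{RealProp} and Theorem \ref{AlgTheo}.
\end{PROOF}

\begin{COROLLARY}
There is no universal bound on the orders of the operators in finite-dimensional estimation algebras. This remains true for non-explosive hypoelliptic signals on Euclidean spaces with constant noise matrix, and for non-explosive elliptic signals on Euclidean spaces. In particular L\'evine's conjecture is false in both classes.
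\end{COROLLARY}
\begin{PROOF}
Use Theorem \ref{AdditiveTheo} for the first class. For the second, transport the signals of Theorem \ref{EllipticTheo} to $\R^{k+2}$ by a diffeomorphism.
\end{PROOF}

\noindent{\bf Remark:} The Riemannian metric $a^{-1}$ of the signals in Theorem \ref{EllipticTheo} is incomplete; it is the drift that keeps them away from the boundary. Our examples therefore say nothing about elliptic signals whose metric is complete.

\section{Homogeneous estimation algebras}
\label{HomSec}

The algebras of Section \ref{TriSec} are extensions of two-step nilpotent algebras by a single derivation. We now show that elliptic signals with state-dependent noise allow much more. The operators used here have symbols that are affine in the position variables, as do the generators of affine processes \cite{DFS03}. Finite dimension will follow from a grading.

Fix an integer $d$. Give the coordinates $x_i$ and the derivatives $\partial_i$ positive integer weights such that the weights of $x_i$ and $\partial_i$ add up to $d$ for every $i$. For $j\ge1$ let $\mathfrak p_j$ be the span of the standard ordered monomials $x^\alpha\partial^\beta$ of total weight $d-j$. Thus $\mathfrak p_d=\R1$ and $\mathfrak p_j=0$ for $j>d$.

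\begin{LEMMA}\label{WeightLem}
One has $[\mathfrak p_i,\mathfrak p_j]\subseteq\mathfrak p_{i+j}$. Hence $\mathfrak p=\bigoplus_j\mathfrak p_j$ is a finite-dimensional graded nilpotent Lie algebra.
\end{LEMMA}
\begin{PROOF}
Bring the product of two monomials from $\mathfrak p_i$ and $\mathfrak p_j$ into standard order. A term with $t$ contractions has weight $2d-i-j-td$. This is negative for $t\ge2$, so such terms do not occur. The term with $t=0$ cancels in the commutator. Finally, there are only finitely many monomials of each weight.
\end{PROOF}

\begin{THEOREM}\label{EmbedTheo}
Every finite-dimensional real nilpotent Lie algebra embeds in a finite-dimensional nilpotent estimation algebra of a conservative elliptic signal on a ball with linear sensors.
\end{THEOREM}
\begin{PROOF}
By Birkhoff's theorem \cite{Bir37} it suffices to embed the strictly upper triangular matrices of an arbitrary size $N$. Take variables $x_1,\dots,x_{2N-1}$ and $y_1,\dots,y_{2N}$, and put
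\[
 A_j=y_{j+1}\partial_{y_j},\qquad
 L=\tfrac12(\Delta_x+\Delta_y)+\sum_{j=1}^{2N-1}A_j\partial_{x_j},\qquad h_j=x_j .
\]
Let $d=8N+1$. Give $\partial_{x_j}$ the weight $1$ and $\partial_{y_j}$ the weight $2j$. Then $x_j$ and $A_j\partial_{x_j}$ have weight $d-1$, and the terms of the Laplacians have weight at most $8N$. By Lemma \ref{WeightLem} the generated Lie algebra $\mathfrak g$ is finite-dimensional and nilpotent.

The operator $L$ has positive definite symbol near the origin, and $[[L,x_1],x_1]=1$. So Proposition \ref{BallProp} realizes $\mathfrak g$ as an estimation algebra.

The algebra $\mathfrak g$ contains $[L,x_j]=\partial_{x_j}+A_j$. Iterated commutators of these elements equal those of the $A_j$. Hence $\mathfrak g$ contains $y_j\partial_{y_i}$ whenever $j-i\ge2$. The operators $y_{2j}\partial_{y_{2i}}$ with $1\le i<j\le N$ span a copy of the strictly upper triangular $N\times N$ matrices.
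\end{PROOF}

In particular the derived length of finite-dimensional solvable estimation algebras is unbounded.

We turn to a family whose isomorphism classes can be determined completely. Call a tuple $Q=(Q_1,\dots,Q_m)$ of symmetric bilinear forms on $\R^l$ \emph{admissible} if the $Q_i$ are linearly independent and some linear combination of them is positive definite. On $\R^m\times\R^l$, with coordinates $(x,z)$, define
\begin{equation}\label{TricomiDef}
 L_Q=\tfrac12\Delta_x+\tfrac12\sum_{i=1}^m x_i\,Q_i(\partial_z,\partial_z),\qquad
 E(Q)=\Lie(L_Q,z_1,\dots,z_l).
\end{equation}

\begin{THEOREM}\label{TricomiTheo}
\begin{enumerate}
\item For admissible $Q$, the algebra $E(Q)$ is finite-dimensional and nilpotent of class seven, and the maximal order of its elements is three. It is filtered isomorphic to the estimation algebra of a conservative elliptic signal on a ball in $\R^{m+l}$ with the sensors $z_1,\dots,z_l$.
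\item Let $Q$ and $Q'$ be admissible tuples of $m$ and $m'$ forms on $\R^l$, where $l\ge2$. Then $E(Q)$ and $E(Q')$ are isomorphic as abstract Lie algebras if and only if $m=m'$ and
\[
 Q_i(\alpha,\beta)=\sum_jO_{ij}\,Q'_j(G\alpha,G\beta)
\]
for some $G\in GL_l(\R)$ and $O\in O(m)$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
1. Take $d=7$, and give $z_a$, $x_i$, $\partial_{x_i}$, $\partial_{z_a}$ the weights $6,4,3,1$. Then $L=L_Q$ and the $z_a$ lie in $\mathfrak p_1$. By Lemma \ref{WeightLem}, $E(Q)=E_1\oplus\dots\oplus E_7$ is graded with $E_j\subseteq\mathfrak p_j$. It is generated by $E_1=\R L\oplus Z$, where $Z$ consists of the functions $z_\alpha=\alpha\cdot z$. One computes
\begin{align*}
 [L,z_\alpha]&=\sum_i x_iQ_i(\alpha,\partial_z),\\
 x(\alpha,\beta):=[[L,z_\alpha],z_\beta]&=\sum_i x_iQ_i(\alpha,\beta),\\
 (\ad\,L)^2z_\alpha&=\sum_i Q_i(\alpha,\partial_z)\,\partial_{x_i},\\
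 (\ad\,L)^3z_\alpha&=-\tfrac12\sum_i Q_i(\alpha,\partial_z)\,Q_i(\partial_z,\partial_z),
\end{align*}
and
\begin{equation}\label{Biquad}
 \big[[L,x(\alpha,\beta)],\,x(\gamma,\eta)\big]
 =\sum_iQ_i(\alpha,\beta)\,Q_i(\gamma,\eta)=:B_Q(\alpha,\beta;\gamma,\eta).
\end{equation}
By admissibility $B_Q(\alpha,\alpha;\alpha,\alpha)>0$ for $\alpha\ne0$. Thus $E_7=\R1$, and $[L,z_\alpha]\neq0$. Moreover the cubic symbol of $(\ad\,L)^3z_\alpha$ does not vanish at the covector $\alpha$.

The formulas show that $E_1$, $E_2$ and $E_3$ have order at most two. For $j\ge4$ the elements of $E_j$ have weight at most three, and hence order at most three. Finally, apply Proposition \ref{BallProp} to a small ball around a point at which $\sum x_iQ_i$ is positive definite.

2. If $G$ and $O$ exist, a linear change of the variables $x$ and $z$ carries $L_Q$ to $L_{Q'}$ and preserves $Z$. So the algebras are isomorphic.

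Conversely, suppose that they are isomorphic. Both are generated in degree one, so each is the graded algebra of its own lower central series. Hence there is a graded isomorphism $\Phi:E(Q)\to E(Q')$.

Since $[tL+z_\alpha,t'L+z_\beta]=[L,z_{t\beta-t'\alpha}]$, an element of $E_1\setminus Z$ has a one-dimensional centralizer in $E_1$. The centralizer of an element of $Z$ contains $Z$, which has dimension $l\ge2$. Therefore $\Phi$ preserves $Z$, and
\[
 \Phi(z_\alpha)=z_{G\alpha},\qquad \Phi(L_Q)=tL_{Q'}+z_\gamma,\qquad \Phi(1)=\sigma1
\]
with $G$ invertible and $t,\sigma\ne0$. The function $z_\gamma$ commutes with all functions. Applying $\Phi$ to (\ref{Biquad}) therefore gives
\[
 \sigma B_Q=t^3\,G^*B_{Q'} .
\]
By positivity $t^3/\sigma>0$. After rescaling $G$ we obtain $B_Q=G^*B_{Q'}$.

Now $B_Q$ is the pull-back of the Euclidean scalar product under the linear map $S^2\R^l\to\R^m$ defined by $Q$. This map is surjective because the $Q_i$ are independent, and the same holds for $Q'$. Two surjections that induce the same form have the same kernel and differ by an isometry of their targets. This gives $m=m'$ and the matrix $O$.
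\end{PROOF}

\begin{COROLLARY}
For $l\ge2$, the finite-dimensional estimation algebras of conservative elliptic signals of dimension $2l$ have at least $l(l-1)^2/2$ moduli.
\end{COROLLARY}
\begin{PROOF}
Take $m=l$. The admissible tuples form a non-empty open subset of a vector space of dimension $l^2(l+1)/2$. The isomorphism classes are the orbits of a group of dimension $l^2+l(l-1)/2$. The difference of these numbers is $l(l-1)^2/2$.
\end{PROOF}

\section{Example: The lowest state dimensions}
\label{ExSec}

For $k=1$ and $\varepsilon=1$ the system (\ref{Additive}) becomes
\begin{equation}\label{FourDim}
\begin{aligned}
 dx&=dw_0,\\
 du&=v\cosh^2u\,dt,\\
 dv&=\varphi(\tanh u,v)\,dt+dw_1,\\
 d\zeta&=\big(x\sinh u-xv\cosh u+v\zeta\sinh u\cosh u\big)\,dt+dw_2,
\end{aligned}
\end{equation}
with $dY=x\,dt+d\tilde w$. It lives on $\R^4$ and has unit noise in three of its four coordinates.

\begin{PROPOSITION}
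The estimation algebra of (\ref{FourDim}) has dimension nine. In the coordinates $y=\tanh u$ and $z=xy+\zeta/\cosh u$, and after conjugation by $\psi$, the algebra (\ref{DualAlg}) has the basis
\begin{gather*}
 L,\qquad x,\qquad \partial_x+y\partial_z,\qquad (y-v)\partial_z,\qquad (v-\partial_v)\partial_z,\\
 (\partial_v+\partial_y)\partial_z,\qquad
 \partial_y\partial_z+(\partial_x+x)\partial_z^2,\qquad \partial_z^2,\qquad 1 .
\end{gather*}
\end{PROPOSITION}
\begin{PROOF}
Denote the five operators following $x$ by $e_1,\dots,e_5$. Lemma \ref{TableLem} gives
\[
 \delta x=e_1,\quad \delta e_1=x-e_2,\quad \delta e_2=e_3,\quad
 \delta e_3=e_4,\quad \delta e_4=-e_5,\quad \delta e_5=0 .
\]
Moreover $[e_1,x]=1$ and $[e_5,x]=\partial_z^2$. All other commutators among $x,e_1,\dots,e_5$ are multiples of $\partial_z^2$.
\end{PROOF}

For $l=m=1$, definition (\ref{TricomiDef}) gives the Tricomi operator $L=\frac12(\partial_x^2+x\partial_z^2)$ with the sensor $z$. The formulas in the proof of Theorem \ref{TricomiTheo} show that the algebra has the basis
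\[
 L,\quad z,\quad x\partial_z,\quad x,\quad \partial_x\partial_z,\quad \partial_x,\quad
 \partial_z^3,\quad \partial_z^2,\quad \partial_z,\quad 1 .
\]
So there is an elliptic counterexample in the plane, with an estimation algebra of dimension ten.

The state dimension cannot be lowered further. This is essentially contained in Ocone's work \cite{Oco81}, and we repeat the argument for an arbitrary interval.

\begin{PROPOSITION}
A finite-dimensional estimation algebra $E$ of an elliptic signal on an interval consists of operators of order at most two.
\end{PROPOSITION}
\begin{PROOF}
After a change of variable and a conjugation, the second order generator is $L=\frac12\partial^2+V$. Let $F$ be the space of functions in $E$. For $\phi\in F$, the coefficient of $\partial^j$ in $(\ad\,L)^j\phi$ is $\phi^{(j)}$. Since the orders in $E$ are bounded, $\phi$ is a polynomial. Also $[[L,\phi],\phi]=(\phi')^2\in F$, and the degrees in $F$ are bounded, so $\deg\phi\le2$. If $F$ consists of constants, there is nothing to prove.

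We use one more observation. If $x^2+\mathrm{const}\in F$, then $[L,x^2]=2x\partial+1\in E$, and hence
\[
 [x\partial,L]+2L=xV'+2V\in F .
\]

Suppose first that $F$ contains a polynomial of degree one. Then $1,x,\partial\in E$ and $V'\in F$. If $V$ were cubic, then $x^2\in F$, and the observation would give a cubic polynomial in $F$. So $\deg V\le2$. Hence $E$ lies in the Lie algebra of operators of total degree at most two in $x$ and $\partial$.

Otherwise, after a translation, $F$ is spanned modulo constants by $x^2$. The observation gives $V=\alpha x^2+\beta+\gamma x^{-2}$. Then $E$ lies in the Lie algebra spanned by $\frac12\partial^2+\gamma x^{-2}$, $x\partial$, $x^2$ and $1$.
\end{PROOF}

\appendix
\section{The Kolmogorov process killed outside a strip}

The following lemma is a special case of results of Leli\`evre, Ramil and Reygner on Langevin processes in cylindrical domains \cite{LRR22}. We include a short proof for the case that we use.

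Let $\xi_t=(y_t,v_t)$, where $v_t$ is a Brownian motion and $dy_t=v_t\,dt$. Its generator is $T=\frac12\partial_v^2+v\partial_y$. Let $\tau$ be the exit time from $D=(-1,1)\times\R$, and put $P_t\phi(\xi)=\mathbb E_\xi[\phi(\xi_t);\tau>t]$.

\begin{LEMMA}\label{StripLem}
There are $\lambda\in\R$ and a bounded smooth function $\psi>0$ on $D$ such that $T\psi=-\lambda\psi$, and $P_t\psi=e^{-\lambda t}\psi$ at every point of $D$ for all $t>0$.
\end{LEMMA}
\begin{PROOF}
The free process has the transition density
\[
 p_t(y,v;y',v')=\frac{\sqrt3}{\pi t^2}
 \exp\Big(-\frac{(v'-v)^2}{2t}-\frac6{t^3}\Big(y'-y-\frac{t(v+v')}2\Big)^2\Big).
\]
On $D\times D$ we have $|y'-y|<2$. Hence $p_t\le C_t\exp(-c_t(v^2+v'^2))$ there, with $c_t>0$.

The kernel of $P_t$ is $p_t$ times the probability that the bridge with the given endpoints stays in $D$. This bridge is Gaussian, and its support consists of all curves $(y,\dot y)$ with $y\in C^1[0,t]$ and these endpoints. The curves that stay in $D$ form a non-empty open subset. Thus $P_t$ is a Hilbert--Schmidt operator on $L^2(D)$ with strictly positive kernel.

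By Jentzsch's theorem \cite[Theorem V.6.6]{Sch74}, $P_1$ has a simple eigenvalue $e^{-\lambda}>0$ with an almost everywhere positive eigenfunction $\psi$. The $P_t$ commute with $P_1$, so $P_t\psi=c(t)\psi$ with $c$ positive and multiplicative. Since the free process preserves Lebesgue measure, $c\le1$. Hence $c(t)=e^{-\lambda t}$. Choose the representative $\psi=e^\lambda P_1\psi$. It is bounded and positive everywhere, and $P_t\psi=e^{-\lambda t}\psi$ then holds at every point.

Extend $\psi$ by zero. On compact subsets of $D$ we have $\mathbb P_\xi(\tau\le t)=o(t)$ uniformly as $t\to0$. So $P_t\psi$ differs there from the free evolution of $\psi$ by $o(t)$. Pair with a test function and differentiate at $t=0$. This gives $T\psi=-\lambda\psi$ in the sense of distributions on $D$.

By H\"ormander's theorem \cite{Hor67}, $\psi$ agrees almost everywhere with a smooth function $\tilde\psi$, which is bounded. Finally $\psi(\xi)=e^{\lambda t}P_t\tilde\psi(\xi)\to\tilde\psi(\xi)$ as $t\to0$. Therefore $\psi=\tilde\psi$ everywhere.
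\end{PROOF}

\end{document}
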